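\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Non-finitely based varieties of groups of exponent twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groups of exponent $2$, $3$, $4$ or $6$ are known to have finite bases for their laws, while some groups of exponent $8$, and of exponent $p^2$ for each odd prime $p$, do not. We prove that there are continuum many soluble varieties of groups of exponent $12$, and of exponent $4p$ for every odd prime $p$, by exhibiting an infinite independent set of laws. It follows that $4$ is the only integer $n$, not squarefree, for which every group of exponent $n$ has a finite basis of laws. The main step is to record an arbitrary Boolean function in the values of one fixed word on a finite group of exponent $4$.
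\end{abstract}

\maketitle

\section{Introduction}
The finite basis problem asks whether all the laws of a group follow from finitely many of them. The answer is yes for metabelian groups \cite{Coh67}, and more generally for groups with nilpotent derived subgroup \cite{Kra91}. The first counterexamples were found in 1970 \cite{Ols70,Adi70,VL70}. Ol'shanskii's have exponent $8pq$, with $p$ and $q$ odd and coprime, and Vaughan-Lee's have exponent $16$. This raised the problem of finding the exponents in which counterexamples exist. A survey is given in \cite{GK03}.

Bryant \cite{Bry73} and Kleiman \cite{Kle73} lowered the exponent to $8$. There are also counterexamples of exponent $p^2$ for each odd prime $p$ \cite{GK96} and of every sufficiently large prime exponent \cite{Koz12}. Minimal ones have recently been described in exponents $8$ and $p^2$ \cite{GZ26,Lim26}. In the other direction, groups of exponent $6$ are finitely based \cite{Atk73}. The case of exponent $4$, studied by Quick \cite{Qui97,Qui99}, has just been settled positively in the preprint \cite{Spe26}. Among the integers that are not squarefree, these results leave undecided only exponents $4k$ with $k>1$ odd and squarefree. The first is $12$, all of whose proper divisors have a positive answer.

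We show that the answer is negative in all of these cases. For every odd prime $p$ we obtain $2^{\aleph_0}$ varieties of exponent $4p$ and derived length at most $4$ (Theorem \ref{thm:main}). They are separated by explicit laws that do not depend on $p$. To our knowledge no non-finitely based variety of exponent $12$ was known before. The method of extending a finite group by a module of coprime characteristic goes back to Higman \cite{Hig67} and Ol'shanskii \cite{Ols70}. The difficulty is to find enough groups of exponent $4$ to which it can be applied. We start from groups of exponent $8$ whose fourth power map records a Boolean function. Two such groups are then glued so that the fourth powers cancel, while the values of the word $[x,y]^2[x^2,y^2]$ do not. The same construction shows that the finite groups of exponent $4$ are not well-quasi-ordered by taking sections. The proof of the main theorem uses none of the results quoted above.

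\section{Preliminaries}
We follow \cite{Neu67} for the language of varieties. Commutators are $[g,h]=g^{-1}h^{-1}gh$, and longer commutators are left-normed. We write $[n]=\{1,\ldots,n\}$. A \emph{section} of a group is a quotient of one of its subgroups.

A \emph{word} is an element of the free group of countably infinite rank. It is a \emph{law} of a group $G$ if all its values in $G$ are trivial. A \emph{variety} is the class of all groups satisfying a given set of laws.

\begin{definition}
A variety is \emph{finitely based} if it can be defined by finitely many laws. It is \emph{Specht} if it and all its subvarieties are finitely based. It is a \emph{limit variety} if it is not finitely based but all its proper subvarieties are.
\end{definition}

Let $\fr B_n$ be the variety defined by the law $x^n$. Then $\fr B_n$ is Specht exactly when every group of exponent dividing $n$ has a finite basis of laws. Let $\fr A_p$ be the variety of abelian groups of exponent dividing $p$. The product $\fr U\fr V$ consists of the groups with a normal subgroup in $\fr U$ and quotient in $\fr V$.

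\begin{example}
Let $\fr T$ be the variety of groups $T$ of exponent dividing $4$ in which the second derived subgroup $T''$ is central. Groups in $\fr A_p\fr T$ have exponent dividing $4p$ and derived length at most $4$. In particular they are locally finite.
\end{example}

Varieties will be separated by the following standard argument.

\begin{lemma}\label{lem:indep}
Let $\fr V$ be a variety and $I$ a countably infinite set. Suppose there are words $w_n$ and groups $G_m\in\fr V$, for $m,n\in I$, such that $w_n$ is a law of $G_m$ if and only if $m\neq n$. For $J\subseteq I$ let $\fr V_J$ be the subvariety of $\fr V$ defined by the laws $w_n$ with $n\in J$. Then the varieties $\fr V_J$ are pairwise distinct, and $\fr V_J$ is not finitely based if $J$ is infinite.
\end{lemma}
\begin{proof}
We have $G_m\in\fr V_J$ if and only if $m\notin J$, so $\fr V_J$ determines $J$. Suppose that $\fr V_J$ has a finite basis. Each law in this basis is a consequence of finitely many of the defining laws of $\fr V_J$. Hence $\fr V_J=\fr V_{J'}$ for some finite $J'\subseteq J$, and so $J=J'$.
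\end{proof}

The next two theorems collect the earlier results that we use. They are needed only in Section \ref{sec:conseq}.

\begin{theorem}[Krasil'nikov \cite{Kra91}]\label{thm:kras}
A variety in which every group has nilpotent derived subgroup is finitely based.
\end{theorem}

\begin{theorem}\label{thm:known}
The following hold.
\begin{itemize}
\item $\fr B_6$ is Specht \cite{Atk73}, and so is $\fr B_4$ \cite{Spe26}.
\item $\fr B_8$ is not Specht \cite{Bry73,Kle73}.
\item $\fr B_{p^2}$ is not Specht for any odd prime $p$ \cite{GK96}; see also \cite{GK03,Lim26}.
\end{itemize}
\end{theorem}

\section{Boolean functions in groups of exponent four}
Throughout the rest of the paper, $\omega$ denotes the word
\[ \omega(x,y):=[x,y]^2\,[x^2,y^2]. \]

\subsection{Groups with a prescribed fourth power map}
The groups in this subsection are built from a group of class at most $2$ whose generators are permuted regularly. Groups of this general kind also underlie the examples in \cite{VL70,Bry73,Kle73}.

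Let $U$ be a finite-dimensional vector space over $\FF_2$, and let $\gamma:U\to\FF_2$ be any function with $\gamma(0)=0$. Let $\Lambda$ be the group algebra of $U$ over $\FF_2$, with basis $\{X^u \mid u\in U\}$ and multiplication $X^uX^v=X^{u+v}$. For $a=\sum_u a_uX^u$ put
\[ |a|:=\sum_u a_u\in\FF_2,\qquad \gamma(a):=\sum_u a_u\gamma(u)\in\FF_2. \]
Since $\Lambda$ is commutative of characteristic $2$ and $(X^u)^2=1$, we have
\begin{equation}\label{eq:square}
a^2=|a|\cdot 1\qquad\text{for all } a\in\Lambda.
\end{equation}

Fix a total order on $U$ and define a multiplication on $Y:=\Lambda\times\FF_2$ by
\[ (a,i)(b,j)=\Big(a+b,\ i+j+\sum_{u>v}a_ub_v\gamma(u+v)\Big). \]
The last sum is bilinear in $a$ and $b$, so $Y$ is a group. The element $\zeta:=(0,1)$ is central of order $2$, and $Y/\gen\zeta$ is the additive group of $\Lambda$. We say that $(a,i)$ \emph{lies over} $a$. If $g$ and $h$ lie over $a$ and $b$, then
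\begin{equation}\label{eq:Y}
g^2=\zeta^{q(a)},\qquad [g,h]=\zeta^{\gamma(ab)},
\end{equation}
where $q(a):=\sum_{u>v}a_ua_v\gamma(u+v)$. For the second formula, note that the exponent of $\zeta$ in $[g,h]$ is $\sum_{u\neq v}a_ub_v\gamma(u+v)$, which equals $\gamma(ab)$ because $\gamma(0)=0$. In the same way,
\begin{equation}\label{eq:polar}
q(a+b)=q(a)+q(b)+\gamma(ab).
\end{equation}

The group $Y$ is generated by $\zeta$ and the elements $y_u:=(X^u,0)$, and
\[ \zeta^2=y_u^2=[\zeta,y_u]=1,\qquad [y_u,y_v]=\zeta^{\gamma(u+v)}. \]
A group with these generators and relations has at most $2|\Lambda|$ elements, so this is a presentation of $Y$. The presentation is unchanged when all indices are translated by a fixed element of $U$. Therefore $U$ acts on $Y$ by translating indices and fixing $\zeta$. Define
\[ E(U,\gamma):=Y\rtimes U. \]
The element $\zeta$ is central in $E(U,\gamma)$. The quotient by $\gen\zeta$ is the metabelian group $\Lambda\rtimes U$, with multiplication $(a,u)(b,v)=(a+X^ub,\,u+v)$. Since $|X^ub|=|b|$, the rule $(a,u)\mapsto(|a|,u)$ gives a surjective homomorphism
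\[ \pi:E(U,\gamma)\to\FF_2\times U. \]

\begin{example}
Take $U=\FF_2$ and $\gamma(1)=1$. Then $Y$ is dihedral of order $8$, and $U$ exchanges its two generating involutions. So $E(U,\gamma)$ is dihedral of order $16$. Its elements of order $8$ form the fibre $\pi^{-1}(1,1)$.
\end{example}

\begin{lemma}\label{lem:E}
Let $g,h\in E(U,\gamma)$ with $\pi(g)=(r,u)$ and $\pi(h)=(r',u')$. Then
\[ g^4=\zeta^{r\gamma(u)},\qquad \omega(g,h)=\zeta^{r\gamma(u')+r'\gamma(u)}. \]
\end{lemma}
\begin{proof}
For $v\in U$ write $D_v:=1+X^v$. The definition of $q$ shows that $q(aX^v)=q(a)$. By \eqref{eq:polar} and \eqref{eq:square},
\begin{equation}\label{eq:qD}
q(aD_v)=q(a)+q(aX^v)+\gamma(a^2X^v)=|a|\,\gamma(v)
\end{equation}
for all $a\in\Lambda$ and $v\in U$.

Let $(a,u)$ and $(b,u')$ be the images of $g$ and $h$ in $\Lambda\rtimes U$, so that $|a|=r$ and $|b|=r'$. The squares $g^2$ and $h^2$ belong to $Y$ and lie over $aD_u$ and $bD_{u'}$. The formula for $g^4$ now follows from \eqref{eq:Y} and \eqref{eq:qD}. We also obtain
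\[ [g^2,h^2]=\zeta^{\gamma(abD_uD_{u'})}. \]

The element $gh(hg)^{-1}$ belongs to $Y$ and lies over
\[ (a+X^ub)+(b+X^{u'}a)=aD_{u'}+bD_u. \]
Its square is central, and it is conjugate to $(hg)^{-1}gh=[g,h]$. Hence $[g,h]^2$ is the power of $\zeta$ with exponent
\[ q(aD_{u'}+bD_u)=r\gamma(u')+r'\gamma(u)+\gamma(abD_uD_{u'}), \]
by \eqref{eq:polar} and \eqref{eq:qD}. Multiplying by $[g^2,h^2]$ cancels the last term.
\end{proof}

\subsection{Cancelling the fourth powers}
We now choose $\gamma$ so that the fourth power map is symmetric in two coordinates, while $\omega$ is not. Taking the Baer sum of the group and a copy with these coordinates exchanged then kills the fourth powers and keeps $\omega$.

\begin{proposition}\label{prop:T}
Let $V$ be a finite-dimensional vector space over $\FF_2$ and let $c:V\to\FF_2$ be any function. There are a finite group $T\in\fr T$, a central element $\zeta\in T$ of order $2$, and a surjective homomorphism
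\[ \tau:T\to\FF_2\times\FF_2\times V \]
with the following property. If $\tau(g)=(r,s,v)$ and $\tau(h)=(r',s',v')$, then
\begin{equation}\label{eq:omega}
\omega(g,h)=\zeta^{(rs'+r's)(c(v)+c(v'))}.
\end{equation}
\end{proposition}
\begin{proof}
Let $U=\FF_2\times V$ and $\gamma(s,v)=s\,c(v)$, so that $\gamma(0)=0$. Put $E=E(U,\gamma)$, and write $\zeta_0$ for its central element constructed above. If $\pi(g)=(r,s,v)$ and $\pi(h)=(r',s',v')$, then Lemma \ref{lem:E} gives
\begin{equation}\label{eq:Ec}
g^4=\zeta_0^{\,rs\,c(v)},\qquad \omega(g,h)=\zeta_0^{\,rs'c(v')+r's\,c(v)}.
\end{equation}
Let $\sigma$ be the automorphism $(r,s,v)\mapsto(s,r,v)$ of $\FF_2\times\FF_2\times V$. Define
\[ P:=\{(g_1,g_2)\in E\times E \mid \pi(g_2)=\sigma\pi(g_1)\},\qquad T:=P/\gen{(\zeta_0,\zeta_0)}. \]
The elements $(\zeta_0,1)$ and $(1,\zeta_0)$ of $P$ have the same image $\zeta$ in $T$, and it is central of order $2$. The map $(g_1,g_2)\mapsto\pi(g_1)$ induces a homomorphism $\tau$ on $T$, which is surjective because $\pi$ is. The group $T/\gen\zeta$ embeds in the metabelian group $(\Lambda\rtimes U)^2$, so $T''$ is central.

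Let $g,h\in T$ be represented by $(g_1,g_2)$ and $(h_1,h_2)$, with $\tau(g)=(r,s,v)$ and $\tau(h)=(r',s',v')$. By \eqref{eq:Ec},
\[ (g_1,g_2)^4=\big(\zeta_0^{\,rs\,c(v)},\ \zeta_0^{\,sr\,c(v)}\big)\in\gen{(\zeta_0,\zeta_0)}. \]
Thus $g^4=1$, and $T\in\fr T$. Applying the second formula in \eqref{eq:Ec} to both coordinates shows that $\omega(g,h)$ is the power of $\zeta$ with exponent
\[ \big(rs'c(v')+r's\,c(v)\big)+\big(sr'c(v')+s'r\,c(v)\big). \]
This equals $(rs'+r's)(c(v)+c(v'))$.
\end{proof}

\section{Varieties of exponent $4p$}
In this section we apply Proposition \ref{prop:T} to a sequence of functions that can be told apart by the values of $\omega$. A module in odd characteristic then turns each distinguishing condition into the failure of a law.

\subsection{Existence of an infinite independent set of laws}
Let $I$ be the set of odd integers $n\geq5$. For $n\in I$ take variables $x_1,\ldots,x_n,y,z$. For $A\subseteq[n]$ let $x_A$ be the product of the $x_i$ with $i\in A$, in increasing order, and put $\omega_A:=\omega(x_A,y)$. Define the set of words
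\[ \Omega_n:=\{\omega_{\{1\}},\ldots,\omega_{\{n\}},\ \omega_{[n]}\}\ \cup\ \{\omega_{\{1\}}\,\omega_A \mid A\subseteq[n],\ |A|=3\}. \]
List its elements in any order as $f_1,\ldots,f_N$, and set
\begin{equation}\label{eq:wn}
w_n:=[z^4,f_1,\ldots,f_N].
\end{equation}

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime. There are finite groups $G_m\in\fr A_p\fr T$, for $m\in I$, such that $w_n$ is a law of $G_m$ if and only if $m\neq n$. Consequently:
\begin{itemize}
\item there are $2^{\aleph_0}$ varieties between $\fr T$ and $\fr A_p\fr T$, all of exponent dividing $4p$ and derived length at most $4$;
\item the variety defined by $x^{4p}$ and $w_5,w_7,w_9,\ldots$ is not finitely based, and neither is its intersection with $\fr A_p\fr T$.
\end{itemize}
\end{theorem}

The functions that we use come from the familiar antichain of circuits. For $m\in I$ let $e_1,\ldots,e_m$ be the standard basis of $\FF_2^m$, and let
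\[ S_m:=\{e_1,\ldots,e_m,\ e_1+\cdots+e_m\}. \]
The only non-empty subset of $S_m$ with sum zero is $S_m$ itself, which has $m+1\geq6$ elements. Let $T_m$ be the group given by Proposition \ref{prop:T} for $V=\FF_2^m$ and the indicator function $c$ of $S_m$. By \eqref{eq:omega}, every word in $\Omega_n$ takes only the values $1$ and $\zeta$ on $T_m$.

\begin{definition}
A group \emph{realizes} $\Omega_n$ if there is a substitution of its elements for $x_1,\ldots,x_n,y$ under which every word in $\Omega_n$ is non-trivial.
\end{definition}

\begin{lemma}\label{lem:pattern}
For $m,n\in I$, the group $T_m$ realizes $\Omega_n$ if and only if $m=n$.
\end{lemma}
\begin{proof}
A substitution in $T_m$ realizes $\Omega_n$ exactly when
\begin{equation}\label{eq:pattern}
\omega_A=\zeta\ \text{ for } |A|\in\{1,n\},\qquad \omega_A=1\ \text{ for } |A|=3.
\end{equation}

Suppose first that $m=n$. Choose elements with $\tau(x_i)=(1,0,e_i)$ and $\tau(y)=(0,1,0)$. For $|A|$ odd we have $\tau(x_A)=(1,0,\sum_{i\in A}e_i)$. Since $0\notin S_m$, formula \eqref{eq:omega} shows that $\omega_A=\zeta$ if and only if $\sum_{i\in A}e_i\in S_m$. As $n\geq5$, this gives \eqref{eq:pattern}.

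Conversely, suppose that \eqref{eq:pattern} holds. Write $\tau(x_i)=(r_i,s_i,v_i)$ and $\tau(y)=(r,s,v)$, and put $v_A:=\sum_{i\in A}v_i$. Since $\omega_{\{i\}}=\zeta$, we have $r_is+rs_i=1$ for every $i$. Summing over $i\in A$ shows that the first factor in the exponent of \eqref{eq:omega} equals $1$ for the pair $(x_A,y)$ whenever $|A|$ is odd. Therefore
\[ \omega_A=\zeta^{c(v_A)+c(v)}\qquad\text{for }|A|\text{ odd}. \]
There are two cases. In both we abbreviate $v_{\{i,j,k\}}$ to $v_{ijk}$.

\emph{Case 1: $c(v)=1$.} Then no $v_i$ is in $S_m$, and every $v_{ijk}$ is in $S_m$. The four elements $v_{123}$, $v_{124}$, $v_{135}$, $v_{145}$ of $S_m$ have sum zero, so they are not distinct. Two of them are equal, and then so are the other two. Thus $v_{123}$ equals one of the remaining three, which means that
\[ v_3=v_4,\qquad v_2=v_5,\qquad\text{or}\qquad v_2+v_3=v_4+v_5. \]
These give $v_{134}=v_1$, $v_{125}=v_1$ and $v_{234}=v_5$ respectively. Each equates an element of $S_m$ with an element outside $S_m$. So this case does not occur.

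\emph{Case 2: $c(v)=0$.} Then $v_1,\ldots,v_n$ and $v_{[n]}$ are in $S_m$, and no $v_{ijk}$ is in $S_m$. The $v_i$ are distinct, because $v_i=v_j$ would give $v_{ijk}=v_k\in S_m$ for any third index $k$. If $v_{[n]}=v_i$ for some $i$, then $\{v_j\mid j\neq i\}$ is a non-empty proper subset of $S_m$ with sum zero, which is impossible. Hence $v_1,\ldots,v_n,v_{[n]}$ are $n+1$ distinct elements of $S_m$ with sum zero. They make up all of $S_m$, so $m=n$.
\end{proof}

For a field $K$ of characteristic other than $2$, let $M_m(K):=(1-\zeta)KT_m$. This is a non-zero right module over the group algebra $KT_m$, and $\zeta$ acts on it as $-1$. With $f_1,\ldots,f_N$ as in \eqref{eq:wn}, define an element of the integral group ring of the free group by
\[ \varphi_n:=(f_1-1)(f_2-1)\cdots(f_N-1). \]

\begin{proposition}\label{prop:module}
Let $m,n\in I$. If $m\neq n$, then $\varphi_n$ acts as zero on $M_m(K)$ under every substitution in $T_m$. If $m=n$, then it acts as a non-zero scalar under some substitution.
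\end{proposition}
\begin{proof}
The factor $f_i-1$ acts as $0$ if $f_i$ takes the value $1$, and as $-2$ if it takes the value $\zeta$. So $\varphi_n$ acts as $(-2)^N\neq0$ if the substitution realizes $\Omega_n$, and as $0$ otherwise. Now apply Lemma \ref{lem:pattern}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M=M_m(\FF_p)$ and $G_m:=M\rtimes T_m$. This is a finite group in $\fr A_p\fr T$. If $a\in M$ and $g\in G_m$ has image $\bar g$ in $T_m$, then $[a,g]$ is the element $a(\bar g-1)$ of $M$.

Substitute elements of $G_m$ for the variables of $w_n$. The value $a$ of $z^4$ lies in $M$, since $T_m$ has exponent dividing $4$. The value of $w_n$ is therefore $a\varphi_n$, where $\varphi_n$ is evaluated at the images of $x_1,\ldots,x_n,y$ in $T_m$. If $m\neq n$, this is zero by Proposition \ref{prop:module}. If $m=n$, choose $x_1,\ldots,x_n,y$ so that $\varphi_n$ acts as a non-zero scalar, and take for $z$ a non-zero element of $M$. Then $a=4z\neq0$ because $p$ is odd, so $w_n$ has a non-trivial value.

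The remaining statements follow from Lemma \ref{lem:indep}, applied to $\fr V=\fr A_p\fr T$ and to $\fr V=\fr B_{4p}$. The resulting varieties all contain $\fr T$, since $w_n$ is a consequence of the law $z^4$.
\end{proof}

\subsection{Consequences}\label{sec:conseq}
Together with the earlier results, Theorem \ref{thm:main} decides the Specht property of $\fr B_n$ whenever $n$ is not squarefree.

\begin{corollary}
If $n$ is not squarefree, then $\fr B_n$ is Specht if and only if $n=4$. If $n=2^a3^b$, then $\fr B_n$ is Specht if and only if $n\in\{1,2,3,4,6\}$.
\end{corollary}
\begin{proof}
An integer $n\neq4$ that is not squarefree is divisible by $8$, or by $p^2$ or $4p$ for some odd prime $p$. By Theorems \ref{thm:known} and \ref{thm:main}, $\fr B_n$ then has a subvariety that is not finitely based. The squarefree integers of the form $2^a3^b$ are the divisors of $6$, so all the positive cases are covered by Theorem \ref{thm:known}.
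\end{proof}

The limit varieties of \cite{GZ26,Lim26} have prime power exponent. Those inside $\fr A_p\fr T$ must involve both primes.

\begin{corollary}
For every odd prime $p$ there is a soluble limit variety of exponent exactly $4p$ that is not locally nilpotent.
\end{corollary}
\begin{proof}
The intersection of a chain of non-finitely based varieties is not finitely based, since a finite basis for it would already define some member of the chain. By Zorn's lemma and Theorem \ref{thm:main}, $\fr A_p\fr T$ contains a limit variety $\fr L$.

A locally nilpotent group in $\fr A_p\fr T$ is the direct product of an abelian group and a group in $\fr T$, so its derived subgroup has class at most $2$. By Theorem \ref{thm:kras}, $\fr L$ is not locally nilpotent. In particular $p$ divides its exponent. A group in $\fr A_p\fr T$ of exponent dividing $2p$ is metabelian, so the same theorem shows that $4$ divides the exponent of $\fr L$.
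\end{proof}

Although $\fr T$ is Specht by Theorem \ref{thm:kras}, it fails two related finiteness properties.

\begin{corollary}
For distinct $m,n\in I$, the group $T_n$ is not isomorphic to a section of $T_m$. Hence the finite groups of exponent $4$ are not well-quasi-ordered by taking sections.
\end{corollary}
\begin{proof}
A substitution realizing $\Omega_n$ in a section of $T_m$ lifts to one realizing $\Omega_n$ in $T_m$. Apply Lemma \ref{lem:pattern}.
\end{proof}

Gupta and Krasil'nikov \cite{GK99} answered a question of Plotkin and Vovsi by constructing a relatively free group with the maximal condition on fully invariant subgroups whose group algebra, in characteristic $2$, fails the maximal condition on fully invariant ideals. Here an ideal is \emph{fully invariant} if it is stable under all endomorphisms of the group. One group of exponent $4$ serves in all the other characteristics.

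\begin{corollary}
Let $F$ be the free group of countably infinite rank in $\fr T$, and let $K$ be a field of characteristic other than $2$. Then $F$ satisfies the maximal condition on fully invariant subgroups. The algebra $KF$ has at least $2^{\aleph_0}$ fully invariant ideals and does not satisfy the maximal condition on them.
\end{corollary}
\begin{proof}
The statement about $F$ follows from Theorem \ref{thm:kras}. Let $\fr a_m$ be the set of elements of $KF$ that act as zero on $M_m(K)$ under every homomorphism $F\to T_m$. This is a fully invariant ideal. By Proposition \ref{prop:module}, it contains the image of $\varphi_n$ if and only if $n\neq m$. So distinct subsets of $\{\varphi_n\mid n\in I\}$ generate distinct fully invariant ideals, and a strictly increasing chain of subsets gives a strictly increasing chain of ideals.
\end{proof}

The construction gives no information about squarefree exponents. We also do not know whether there is a non-finitely based variety of exponent $12$ and derived length $3$, which by \cite{Coh67} would be the least possible length.

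\end{document}
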